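\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\Fc{\mathcal F}
\def\Pc{\mathcal P}
\def\Ac{\mathcal A}
\def\Ec{\mathcal E}
\def\eps{\varepsilon}
\newcommand{\No}[1]{\left\|#1\right\|}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\title{A Short Proof of Wellposedness for Second Order Reflected Backward Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
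\maketitle

\begin{abstract}
Matoussi, Possama\"i and Zhou \cite{mpz,cor} proved that a second order backward stochastic differential equation with a Lipschitz generator and a lower c\`adl\`ag obstacle has a unique solution. We give a short proof of this theorem, under their assumptions and with the minimum condition of their corrigendum. An example shows that the theorem fails without that correction. The only result on backward equations that we quote is wellposedness under a single probability measure. Path regularity comes from the observation that the discounted square root of the gap between a non-linear supermartingale and the corresponding BSDE solution is an ordinary supermartingale.
\end{abstract}

\section{Introduction}

A backward stochastic differential equation (BSDE) asks for adapted processes $(y,z)$ such that $dy_t=-f_t(y_t,z_t)dt+z_t\,dW_t$ and $y_T=\xi$. Pardoux and Peng \cite{pp} solved it for Lipschitz drivers $f$. In the reflected BSDEs (RBSDEs) of El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{ekppq}, a minimal non-decreasing process keeps $y$ above an obstacle. C\`adl\`ag obstacles were treated by Hamad\`ene \cite{ham} and by Lepeltier and Xu \cite{lx}.

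\vspace{0.5em}
The second order BSDEs of Soner, Touzi and Zhang \cite{stz,stz2} must hold simultaneously under a non-dominated family of measures. Their reflected version (2RBSDEs) is due to Matoussi, Possama\"i and Zhou, whose main result \cite[Theorem 4.1]{mpz} is existence and uniqueness for a lower obstacle. They later replaced the minimum condition in the definition of a solution \cite{cor}. We use the corrected definition, since with the first one there may be no solution (Remark \ref{rem.counter}).

\vspace{0.5em}
The existence proof of \cite{mpz,cor} has five stages. A dynamic programming principle is obtained from regular conditional probabilities and Picard iterations. A downcrossing inequality for reflected $g$-supermartingales provides right limits. The supermartingale property is extended to stopping times. A Doob--Meyer decomposition is derived by penalization and a monotonic limit theorem, after Peng \cite{peng}. Finally, stability estimates for the whole solution allow one to leave the class of uniformly continuous terminal conditions. Later work on non-reflected equations, by Possama\"i, Tan and Zhou \cite{ptz} and by Possama\"i, Rodrigues and Saplaouras \cite{prs}, covers far more general data through measurable selection, but retains the second and third stages. The second is delicate: a gap in the crossing argument of \cite{bpt}, on which \cite{ptz} relied, was pointed out and repaired in \cite{prs}.

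\vspace{0.5em}
The purpose of this paper is to replace these five stages by three short arguments.
\begin{itemize}
\item The value $V_t$ is built at one fixed time, on the Wiener space, from Fubini's theorem and a choice among finitely many controls. The terminal condition is approximated at this point, so no stability theory for 2RBSDEs is needed.
\item If $\bar y$ solves the non-reflected BSDE, then $e^{-ct}\sqrt{V_t-\bar y_t}$ is an ordinary supermartingale, by the Cauchy--Schwarz inequality. No non-linear crossing inequality is needed.
\item Solving the BSDE between consecutive dyadic times gives explicit supersolutions which converge to the right limit $Y$ of $V$. One comparison with them shows that $Y$ solves the RBSDE whose obstacle is $Y$ itself. No optional sampling or monotonic limit theorem is needed.
\end{itemize}

Several ideas are borrowed. Taking right limits of a pathwise value function, and reading $Z$ from a quadratic covariation, is the plan of \cite{stz2}, followed in \cite{mpz}. Using a $g$-supermartingale as its own obstacle is a known device, see \cite{stz2,px,bpt}. Linearization is classical \cite{epq}, and so is pasting controls along a partition, see for instance \cite{bl}. The uniqueness argument is that of \cite{cor}, and the aggregation of the non-decreasing processes is the argument of Nutz \cite{nutz}. We have not seen the square root used for this purpose, although it is close in spirit to the exponential transforms used for quadratic BSDEs \cite{kob}.

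\vspace{0.5em}
Section \ref{sec.prel} sets up the problem. Section \ref{sec.uniq} derives uniqueness and the estimates we need. Section \ref{sec.ex} constructs the solution and ends with the main theorem. The Appendix contains two results which involve one measure only, including the square root argument.

\section{Preliminaries}\label{sec.prel}

We work on $\Omega:=\{\omega\in C([0,T],\mathbb R^d):\omega_0=0\}$ and put $\No{\omega}_t:=\sup_{s\le t}|\omega_s|$. We write $B$ for the canonical process, $\P_0$ for the Wiener measure, $\F=(\Fc_t)$ for the raw filtration of $B$ and $\F^+=(\Fc^+_t)$ for its right limit, with $\Fc_T^+=\Fc_T$. The framework is that of \cite{mpz}.

\subsection{The Probability Measures}

Let $\widehat a$ be the pathwise density of $\langle B\rangle$, see \cite{kar}. For an $\F$-progressive process $\alpha$ with values in the set $\mathbb S_d^{>0}$ of positive definite matrices and with $\int_0^T|\alpha_s|ds<\infty$, let $\P^\alpha$ be the law under $\P_0$ of
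$$X^\alpha:=\int_0^\cdot\alpha_s^{1/2}dB_s.$$
Under $\P=\P^\alpha$, the process $W^\P:=\int_0^\cdot\widehat a_s^{-1/2}dB_s$ is a Brownian motion. We have $\widehat a(X^\alpha)=\alpha$ and $W^\P(X^\alpha)=B$ under $\P_0$, so $B$ and $W^\P$ generate the same $\P$-augmented filtration (see also \cite[Section 2]{stz2}). We write $\E^\P_t$ for the conditional expectation given $\Fc_t$.

\subsection{The Generator and the Obstacle}

The generator is a map $F_t(\omega,y,z,a)\in\mathbb R\cup\{+\infty\}$, where $(y,z,a)\in\mathbb R\times\mathbb R^d\times\mathbb S_d^{>0}$. In \cite{mpz} it is the conjugate $\sup_\gamma\{\frac12{\rm Tr}(a\gamma)-H_t(\omega,y,z,\gamma)\}$ of a function $H$, a fact we shall not use. Set $\widehat F_t(y,z):=F_t(y,z,\widehat a_t)$ and $\widehat F^0_t:=\widehat F_t(0,0)$. The obstacle is a real process $S$.

\begin{Assumption}\label{A1}
There are a constant $L$ and a modulus of continuity $\rho$ such that:
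\begin{itemize}
\item[\rm(i)] The set $D_{F_t}:=\{a:F_t(\omega,y,z,a)<\infty\}$ does not depend on $(\omega,y,z)$.
\item[\rm(ii)] $F$ is $\F$-progressively measurable, jointly with its other variables.
\item[\rm(iii)] For $a\in D_{F_t}$,
$$|F_t(\omega,y,z,a)-F_t(\omega',y',z',a)|\le\rho(\No{\omega-\omega'}_T)+L\big(|y-y'|+|a^{1/2}(z-z')|\big).$$
\item[\rm(iv)] $S$ is $\F$-progressive and c\`adl\`ag, and $|S_t(\omega)-S_t(\omega')|\le\rho(\No{\omega-\omega'}_t)$.
\end{itemize}
\end{Assumption}

Subdividing the segment from $\omega$ to $\omega'$ shows that $\rho$ can be taken with at most linear growth, and we do so.

Fix $\kappa\in(1,2]$. Let $\Pc$, denoted $\Pc^\kappa_H$ in \cite{mpz}, be the set of measures $\P=\P^\alpha$ under which $\widehat a$ and $\widehat a^{-1}$ are essentially bounded, by constants depending on $\P$, and $\E^\P[(\int_0^T|\widehat F^0_s|^\kappa ds)^{2/\kappa}]<\infty$. Quasi-surely (q.s.) means $\P$-a.s.\ for all $\P\in\Pc$. We set
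$$\Pc(t,\P):=\{\P'\in\Pc:\P'=\P\text{ on }\Fc_t\},\qquad\Pc(t^+,\P):=\{\P'\in\Pc:\P'=\P\text{ on }\Fc^+_t\}.$$
Essential extrema over these sets are taken under $\P$.

\subsection{Spaces and Norms}

The spaces $\mathbb D^{2,\kappa}_H$ and $\mathbb H^{2,\kappa}_H$ consist of the $\F^+$-progressive processes $Y$ (real and q.s.\ c\`adl\`ag) and $Z$ (with values in $\mathbb R^d$) such that, respectively,
$$\sup_{\P\in\Pc}\E^\P\Big[\sup_{t\le T}|Y_t|^2\Big]<\infty,\qquad\sup_{\P\in\Pc}\E^\P\Big[\int_0^T|\widehat a_t^{1/2}Z_t|^2dt\Big]<\infty.$$
The space $\mathbb I^{2,\kappa}_H$ consists of the q.s.\ c\`adl\`ag non-decreasing processes $K$ with $K_0=0$ and $\sup_\P\E^\P[K_T^2]<\infty$ which are progressive for the universal completion of $\F^+$ (see Remark \ref{rem.filtration}).

For an $\Fc_T$-measurable $\zeta$, put
$$R^\P(\zeta):=\esup_{0\le t\le T}\ \esup_{\P'\in\Pc(t^+,\P)}\big(\E^{\P'}_t[|\zeta|^\kappa]\big)^{1/\kappa},\qquad\No{\zeta}_{\mathbb L}^2:=\sup_{\P\in\Pc}\E^\P\big[R^\P(\zeta)^2\big].$$
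Then $\mathbb L^{2,\kappa}_H:=\{\zeta:\No{\zeta}_{\mathbb L}<\infty\}$, and $\mathcal L^{2,\kappa}_H$ is the closure in this space of the set ${\rm UC}_b(\Omega)$ of bounded uniformly continuous functions. For $\zeta\in\mathbb L^{2,\kappa}_H$ we have
\begin{equation}\label{eq.R}
\big(\E^{\P'}_t[|\zeta|^\kappa]\big)^{1/\kappa}\le R^\P(\zeta),\quad\P\text{-a.s., for all }t>0\text{ and }\P'\in\Pc(t,\P).
\end{equation}
Indeed, $\P'\in\Pc(s^+,\P)$ for every $s<t$, and we may let $s\uparrow t$ because $\Fc_t=\bigvee_{s<t}\Fc_s$.

\begin{Assumption}\label{A2}
The set $\Pc$ is not empty, and both $(\int_0^T|\widehat F_s^0|^\kappa ds)^{1/\kappa}$ and $\sup_{s\le T}S_s^+$ belong to $\mathbb L^{2,\kappa}_H$.
\end{Assumption}

These are the conditions $\phi^{2,\kappa}_H,\psi^{2,\kappa}_H<\infty$ of \cite{mpz}. Both assumptions hold throughout. A \emph{terminal condition} is a variable $\xi\in\mathbb L^{2,\kappa}_H$ with $\xi\ge S_T$ q.s. This inequality is implicit in \cite{mpz}, and is forced by $\xi=Y_T\ge S_T$. We then have
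$$\Theta:=|\xi|+\sup_{s\le T}S^+_s+\int_0^T|\widehat F^0_s|ds\in\mathbb L^{2,\kappa}_H.$$

\subsection{Standard RBSDEs}\label{sec.standard}

Consider one probability space with a Brownian motion $W$ and its augmented filtration. A \emph{driver} is a progressive map $f_s(y,z)$, $L$-Lipschitz in $y$ and in $z$, such that $\int_0^T|f_s^0|ds\in L^2$, where $f^0_s:=f_s(0,0)$. A \emph{supersolution} for $f$ is a progressive triple $(y,z,k)$ such that
$$dy_s=-f_s(y_s,z_s)ds+z_s\,dW_s-dk_s,\qquad\E\Big[\sup_{s\le T}|y_s|^2+\int_0^T|z_s|^2ds+k_T^2\Big]<\infty,$$
where $y$ and $k$ are c\`adl\`ag and $k$ is non-decreasing from $0$. It is a \emph{solution} if $k=0$. It is a \emph{reflected solution} with obstacle $S$ if $y\ge S$ and $\int_0^T(y_{s^-}-S_{s^-})dk_s=0$.

\begin{Theorem}[\cite{pp}, \cite{ham,lx}]\label{th.classical}
For every driver $f$ and every $\xi\in L^2$, there is a unique solution with $y_T=\xi$. If $S$ is adapted and c\`adl\`ag, with $\sup_sS_s^+\in L^2$ and $S_T\le\xi$, there is a unique reflected solution with obstacle $S$ and $y_T=\xi$.
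\end{Theorem}

The references assume $\E\int_0^T|f^0_s|^2ds<\infty$. The case above reduces to theirs by adding $I:=\int_0^\cdot f^0_sds$ to $y$ and $S$, which turns the driver into $f_s(y-I_s,z)-f^0_s$. We denote by $\Ec_{s,t}[\zeta]$ the value at time $s$ of the solution on $[0,t]$ with terminal value $\zeta$.

Given two supersolutions $(y,z,k)$ and $(y',z',k')$, the first with driver $f$, write
$$f_s(y_s,z_s)-f_s(y'_s,z'_s)=\lambda_s(y_s-y'_s)+\eta_s\cdot(z_s-z'_s),$$
with $\lambda,\eta$ progressive and $|\lambda|,|\eta|\le L$. The \emph{weight} of the pair, started at a stopping time $\sigma$, is
$$M^\sigma_s:=\exp\Big(\int_\sigma^s\eta_r\,dW_r+\int_\sigma^s\big(\lambda_r-\tfrac12|\eta_r|^2\big)dr\Big),\qquad s\ge\sigma.$$
As $\lambda$ and $\eta$ are bounded, we have for $p\ge1$ and deterministic $s\le t$
\begin{equation}\label{eq.M}
\E_\sigma\Big[\sup_{\sigma\le r\le T}(M^\sigma_r)^p\Big]\le C_p,\qquad\E_s\big[(M^s_t)^{-1}\big]\le e^{(L+L^2)(t-s)}.
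\end{equation}

\subsection{Formulation}

Under $\P\in\Pc$ we use these notions with $W=W^\P$ and $f_s(y,z)=\widehat F_s(y,\widehat a_s^{-1/2}z)$, and we write $\Ec^\P_{s,t}$. Let $(y^\P,\widehat a^{1/2}z^\P,k^\P)$ be the reflected solution with obstacle $S$ and terminal value $\xi$. For fixed $t$, we always take an $\Fc_t$-measurable version of $y^\P_t$.

\begin{Definition}[\cite{cor}]\label{def.sol}
A pair $(Y,Z)\in\mathbb D^{2,\kappa}_H\times\mathbb H^{2,\kappa}_H$ solves the {\rm 2RBSDE} if:
\begin{itemize}
\item[\rm(i)] $Y_T=\xi$ and $Y\ge S$, q.s.
\item[\rm(ii)] Under every $\P\in\Pc$, the following process is a.s.\ non-decreasing:
\begin{equation}\label{eq.K}
K^\P_t:=Y_0-Y_t-\int_0^t\widehat F_s(Y_s,Z_s)ds+\int_0^tZ_s\,dB_s.
\end{equation}
\item[\rm(iii)] With $M^{t,\P}$ the weight\footnote{In the arXiv version of \cite{cor}, the stochastic integral in the weight is printed with a minus sign. The plus sign is the one for which identity \eqref{eq.gap} below, which is used there, holds.} of $(Y,\widehat a^{1/2}Z,K^\P)$ and $(y^\P,\widehat a^{1/2}z^\P,k^\P)$ started at $t$,
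\begin{equation}\label{eq.min}
\einf_{\P'\in\Pc(t^+,\P)}\E^{\P'}_t\Big[\int_t^TM^{t,\P'}_sd\big(K^{\P'}_s-k^{\P'}_s\big)\Big]=0,\quad\P\text{-a.s., for all }t\le T,\ \P\in\Pc.
\end{equation}
\end{itemize}
If $K\in\mathbb I^{2,\kappa}_H$ equals $K^\P$ a.s.\ under every $\P\in\Pc$, we also call $(Y,Z,K)$ a solution.
\end{Definition}

\begin{Remark}\label{rem.counter}
In place of \eqref{eq.min}, the original paper \cite{mpz} required
\begin{equation}\label{eq.old}
K^\P_t-k^\P_t=\einf_{\P'\in\Pc(t^+,\P)}\E^{\P'}_t\big[K_T^{\P'}-k_T^{\P'}\big].
\end{equation}
The corrigendum explains why the proof breaks down for \eqref{eq.old}. In fact existence itself fails, even for a null generator. Take $d=1$, $T=3$ and $H(\gamma)=\frac12\max(\gamma,2\gamma)$, so that $F=0$ on $D_{F_t}=[1,2]$. Let $\xi=\cos(B_3-B_2)$, and let $S=1$ on $[0,1)$ and $S=-1$ on $[1,3]$. All the assumptions hold. For $a\in\{1,2\}$, let $\P_a$ be given by $\alpha=1$ on $[0,2]$ and $\alpha=a$ on $(2,3]$. Then $y^{\P_a}=1$ on $[0,1)$ and $y^{\P_a}_1=e^{-a/2}$, so $k_1^{\P_a}=1-e^{-a/2}$. But $\P_1=\P_2$ on $\Fc_2$. Hence, at $t=1$, neither $K_1^{\P_a}$ nor the right side of \eqref{eq.old} depends on $a$, and \eqref{eq.old} would give $e^{-1/2}=e^{-1}$.
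\end{Remark}

\section{Uniqueness of the solution and estimates}\label{sec.uniq}

From now on, $C$ denotes constants depending only on $L$, $T$ and $\kappa$. In the setting of Section \ref{sec.standard} we put $N_\sigma(\zeta):=(\E_\sigma[|\zeta|^\kappa])^{1/\kappa}$. Since $\kappa\le2$, we have $\No{N_\sigma(\zeta)}_{L^2}\le\No{\zeta}_{L^2}$.

\subsection{Linearization, representation and uniqueness}

\begin{Lemma}\label{lem.lin}
Let $\sigma\le\tau$ be stopping times, let $(y,z,k)$ and $(y',z',k')$ be supersolutions on $[\sigma,\tau]$ for drivers $f$ and $f'$, and set $\delta_s:=\sup_{u,v}|f_s(u,v)-f'_s(u,v)|$. Then
\begin{equation}\label{eq.lin}
y_\sigma-y'_\sigma=\E_\sigma\Big[M^\sigma_\tau(y_\tau-y'_\tau)+\int_\sigma^\tau M^\sigma_s\big((f_s-f'_s)(y'_s,z'_s)ds+dk_s-dk'_s\big)\Big].
\end{equation}
If moreover $k_\tau=k_\sigma$, then
\begin{equation}\label{eq.one}
y_\sigma-y'_\sigma\le CN_\sigma\Big((y_\tau-y'_\tau)^++\int_\sigma^\tau\delta_sds\Big).
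\end{equation}
\end{Lemma}

\begin{proof}
In the product rule for $M^\sigma(y-y')$, the drift terms containing $\lambda$ and $\eta$ cancel. The local martingale part is a martingale, by \eqref{eq.M} and the Burkholder--Davis--Gundy (BDG) inequality. This gives \eqref{eq.lin}. For \eqref{eq.one}, drop the term $-dk'$ and use H\"older's inequality with \eqref{eq.M}.
\end{proof}

\begin{Theorem}\label{th.uniq}
Let $(Y,Z)\in\mathbb D^{2,\kappa}_H\times\mathbb H^{2,\kappa}_H$ satisfy {\rm(i)} and {\rm(ii)} in Definition \ref{def.sol}. Then \eqref{eq.min} is equivalent to
\begin{equation}\label{eq.rep}
Y_t=\esup_{\P'\in\Pc(t^+,\P)}y_t^{\P'},\quad\P\text{-a.s., for all }t\le T,\ \P\in\Pc.
\end{equation}
In particular, the {\rm 2RBSDE} has at most one solution.
\end{Theorem}

\begin{proof}
For $\P'\in\Pc(t^+,\P)$, identity \eqref{eq.lin} reads
\begin{equation}\label{eq.gap}
Y_t-y^{\P'}_t=\E^{\P'}_t\Big[\int_t^TM^{t,\P'}_sd\big(K^{\P'}_s-k^{\P'}_s\big)\Big],\quad\P'\text{-a.s.}
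\end{equation}
Both sides are $\Fc_t^+$-measurable, so this also holds $\P$-a.s., and the equivalence follows. Now \eqref{eq.rep} determines the c\`adl\`ag process $Y$, the relation $d[Y,B]_t=\widehat a_tZ_tdt$ determines $Z$, and \eqref{eq.K} determines $K^\P$.
\end{proof}

\subsection{A priori estimates}

We stay in the setting of Section \ref{sec.standard}. If $(y,z,k)$ is a reflected solution with obstacle $S$, then for $t\le T$ and $\eps>0$ the stopping time $\tau:=\inf\{s\ge t:y_s\le S_s+\eps\}\wedge T$ satisfies
\begin{equation}\label{eq.tau}
k_\tau=k_t,\qquad\text{and}\qquad y_\tau\le S_\tau+\eps\ \text{ on }\{\tau<T\}.
\end{equation}
The first relation holds because $y_{s^-}-S_{s^-}\ge\eps$ on $(t,\tau]$, and the second by right-continuity.

\begin{Lemma}\label{lem.est}
Let $y$ be the reflected solution with data $(f,\xi,S)$.
\begin{itemize}
\item[\rm(i)] If $y'$ is the reflected solution with data $(f',\xi',S')$, then
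$$|y_t-y'_t|\le CN_t\Big(|\xi-\xi'|+\sup_{t\le s\le T}|S_s-S'_s|+\int_t^T\delta_sds\Big).$$
\item[\rm(ii)] We have $|y_t|\le CN_t\big(|\xi|+\sup_sS_s^++\int_0^T|f^0_s|ds\big)$.
\end{itemize}
Furthermore, every supersolution $(y,z,k)$ for $f$ satisfies
\begin{equation}\label{eq.energy}
\E\Big[\int_0^T|z_s|^2ds+k_T^2\Big]\le CA,\quad\text{where }A:=\E\Big[\sup_s|y_s|^2+\Big(\int_0^T|f^0_s|ds\Big)^2\Big].
\end{equation}
\end{Lemma}

\begin{proof}
Apply \eqref{eq.one} on $[t,\tau]$, with $\tau$ as in \eqref{eq.tau}, and let $\eps\downarrow0$. For any supersolution $y'$ for $f'$, we get
$$y_t-y'_t\le CN_t\Big((\xi-y'_T)^++\sup_{t\le s\le T}(S_s-y'_s)^++\int_t^T\delta_sds\Big).$$
This gives (i) by symmetry. The null process is a solution for the driver $f-f^0$. Taking it as $y'$ bounds $y_t$ from above, and taking it as the first process in \eqref{eq.one} bounds $y_t$ from below. This gives (ii).

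Call $G$ the left side of \eqref{eq.energy}. The equation gives $\E[k_T^2]\le C(A+\E\int_0^T|z_s|^2ds)$, and It\^o's formula for $y^2$ gives
$$\E\int_0^T|z_s|^2ds\le\E\Big[y_T^2+2\int_0^Ty_sf_s(y_s,z_s)ds+2\int_0^Ty_{s^-}dk_s\Big]\le C\big(A+\sqrt{AG}\big).$$
Hence $G\le C(A+\sqrt{AG})$, which implies \eqref{eq.energy}.
\end{proof}

\section{A short existence argument}\label{sec.ex}

By Theorem \ref{th.uniq}, we need one process which satisfies \eqref{eq.rep} and is a supersolution under every $\P$. We first construct a value $V_t$ for each fixed $t$, and then take right limits.

\subsection{Notations on the Wiener space}

Let $\mathbf 0$ be the null path. Let $\Ac$ be the set of $\F$-progressive, $\mathbb S_d^{>0}$-valued processes $\alpha$ such that $\alpha$ and $\alpha^{-1}$ are bounded and
$$\E^{\P_0}\Big[\Big(\int_0^T|F_s(\mathbf 0,0,0,\alpha_s)|^\kappa ds\Big)^{2/\kappa}\Big]<\infty.$$
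Replacing $\mathbf 0$ by $X^\alpha$ changes $F$ by at most $\rho(\No{X^\alpha}_T)\in L^2$. Therefore $\Pc=\{\P^\alpha:\alpha\in\Ac\}$.

Fix $t\in(0,T)$, and assume in this subsection that $\xi$ is uniformly continuous, say with modulus $\rho$, and that $\xi\ge S_T$ on all of $\Omega$. Split the Wiener path into two independent pieces: its restriction $w$ to $[0,t]$ and its increments $\widetilde w$ after $t$. Let $\Ac_t$ be the analogue of $\Ac$ on $[t,T]$, made of processes which depend on $\widetilde w$ only. For $x\in\Omega$ and $\beta\in\Ac_t$, put
$$X^{x,\beta}_s:=x_{s\wedge t}+\int_t^{s\vee t}\beta_r^{1/2}d\widetilde w_r.$$
In the filtration of $\widetilde w$, consider the reflected solution on $[t,T]$ whose driver, terminal value and obstacle are
\begin{equation}\label{eq.data}
F_s(X^{x,\beta},y,\beta_s^{-1/2}z,\beta_s),\qquad\xi(X^{x,\beta}),\qquad S_s(X^{x,\beta}).
\end{equation}
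Theorem \ref{th.classical} applies, since $\rho$ has linear growth and the c\`adl\`ag function $S(\mathbf 0)$ is bounded. The value of this solution at time $t$ is a constant, which we call $J(x,\beta)$. As $\|X^{x,\beta}-X^{x',\beta}\|_T=\No{x-x'}_t$, Lemma \ref{lem.est}(i) gives
\begin{equation}\label{eq.J}
|J(x,\beta)-J(x',\beta)|\le C\rho(\No{x-x'}_t).
\end{equation}

\begin{Lemma}\label{lem.freeze}
Let $\alpha\in\Ac$. For almost every $w$, the section $\alpha^w:=(\alpha_s(w,\cdot))_{s\ge t}$ belongs to $\Ac_t$, and
$$y_t^{\P^\alpha}(X^\alpha)=J(X^\alpha,\alpha^w).$$
Here $X^\alpha$ enters only through its restriction to $[0,t]$, which is a function of $w$.
\end{Lemma}

\begin{proof}
Let $\P=\P^\alpha$. The triple $(y^\P,\widehat a^{1/2}z^\P,k^\P)\circ X^\alpha$ is the reflected solution under $\P_0$ with driver $F_s(X^\alpha,y,\alpha_s^{-1/2}z,\alpha_s)$, terminal value $\xi(X^\alpha)$ and obstacle $S(X^\alpha)$. Take $\F$-progressive versions of all processes and freeze $w$. By Fubini's theorem, the integrability conditions and the almost sure pathwise relations pass to the sections, for almost every $w$. In particular $\alpha^w\in\Ac_t$.

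It\^o integrals also pass to the sections: if $h$ is progressive and square integrable, then
$$\Big(\int_t^\cdot h_s\,dB_s\Big)(w,\cdot)=\int_t^\cdot h_s(w,\cdot)\,d\widetilde w_s\quad\text{for almost every }w.$$
This is clear for elementary $h$. In general, choose elementary $h^n$ with $\sum_n\E^{\P_0}\int_t^T|h^n_s-h_s|^2ds<\infty$. By Doob's inequality and Fubini's theorem, for almost every $w$, each side written for $h^n$ converges in $L^2(d\widetilde w)$, uniformly in time, to the same side written for $h$.

Thus $X^\alpha(w,\cdot)=X^{x,\beta}$, where $x:=X^\alpha_{\cdot\wedge t}(w)$ and $\beta:=\alpha^w$, and the section of our triple is a reflected solution on $[t,T]$ with data \eqref{eq.data}. We conclude by uniqueness.
\end{proof}

\subsection{The value at a fixed time}

\begin{Proposition}\label{prop.V}
Let $\xi\in\mathcal L^{2,\kappa}_H$ be a terminal condition and let $t\in(0,T]$. There is an $\Fc_t$-measurable variable $V_t$ such that, for every $\P\in\Pc$,
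\begin{equation}\label{eq.V}
V_t=\esup_{\P'\in\Pc(t,\P)}y^{\P'}_t\quad\text{and}\quad|V_t|\le CR^\P(\Theta),\quad\P\text{-a.s.},
\end{equation}
and $y^{\P_n}_t\to V_t$ in $L^2(\P)$ for some sequence $(\P_n)_{n\ge1}$ in $\Pc(t,\P)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem.est}(ii) and \eqref{eq.R}, we have $|y^{\P'}_t|\le CR^\P(\Theta)\in L^2(\P)$ for all $\P'\in\Pc(t,\P)$. So the bound in \eqref{eq.V} follows from the equality, and it is enough to obtain convergence in probability. We set $V_T:=\xi$ and suppose that $t<T$.

\vspace{0.5em}
(i) Let first $\xi\in\mathbb L^{2,\kappa}_H$ be uniformly continuous, with $\xi\ge S_T$ everywhere. Define
$$V_t(x):=\sup_{\beta\in\Ac_t}J(x,\beta).$$
Choose a maximizing sequence at each point of a countable dense subset of $\Omega$, and list all these controls as $(\beta^j)_{j\ge1}$. By \eqref{eq.J}, $V_t=\sup_jJ(\cdot,\beta^j)$ everywhere, and $V_t$ is $\Fc_t$-measurable. Lemma \ref{lem.freeze} shows that $V_t\ge y^{\P'}_t$, $\P'$-a.s., for every $\P'\in\Pc$. When $\P'\in\Pc(t,\P)$, this holds $\P$-a.s.\ too.

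Conversely, let $\P=\P^\alpha$ with $\alpha\in\Ac$. Let $j_n(w)$ be the first index which maximizes $J(X^\alpha,\beta^j)$ among $j\le n$. Define $\alpha^n:=\alpha$ on $[0,t]$ and $\alpha^n:=\beta^{j_n(w)}(\widetilde w)$ on $(t,T]$. Only finitely many controls are involved, so $\alpha^n\in\Ac$, and $\P_n:=\P^{\alpha^n}$ belongs to $\Pc(t,\P)$. By Lemma \ref{lem.freeze},
$$y^{\P_n}_t=\max_{j\le n}J(\cdot,\beta^j)\uparrow V_t,\quad\P\text{-a.s.}$$

(ii) In general, take $\xi^m\in{\rm UC}_b(\Omega)$ with $\No{\xi^m-\xi}_{\mathbb L}\le2^{-m}$. Step (i) applies to $\xi^m\vee S_T$. Let $V^m_t$ and $y^{m,\P}$ be the corresponding objects, and set $V_t:=\limsup_mV_t^m$, or $0$ where this is infinite. Fix $\P$. Since $|\xi^m\vee S_T-\xi|\le|\xi^m-\xi|$ q.s., Lemma \ref{lem.est}(i) and \eqref{eq.R} give
$$|y^{m,\P'}_t-y^{\P'}_t|\le\eps_m:=CR^\P(\xi^m-\xi),\quad\P\text{-a.s., for all }\P'\in\Pc(t,\P).$$
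Hence $V^m_t$ is within $\eps_m$ of the essential supremum in \eqref{eq.V}. As $\sum_m\E^\P[\eps_m]<\infty$, we have $\eps_m\to0$ a.s., and \eqref{eq.V} follows. For the last claim, use step (i) to choose $\P_m\in\Pc(t,\P)$ with $\|y^{m,\P_m}_t-V^m_t\|_{L^2(\P)}\le1/m$.
\end{proof}

The next inequality is all we need from dynamic programming.

\begin{Corollary}\label{cor.dpp}
For $0\le s<t\le T$ and $\P\in\Pc$,
\begin{equation}\label{eq.dpp}
\Ec^\P_{s,t}[V_t]\le\esup_{\P'\in\Pc(s^+,\P)}y^{\P'}_s,\quad\P\text{-a.s.}
\end{equation}
In particular, $\Ec^\P_{s,t}[V_t]\le V_s$ when $s>0$.
\end{Corollary}

\begin{proof}
Take $(\P_n)$ from Proposition \ref{prop.V}. Since $\P_n=\P$ on $\Fc_t$, we have $\P_n\in\Pc(s^+,\P)$, and $y^{\P_n}$ is a supersolution on $[0,t]$ under $\P$. By \eqref{eq.one} under $\P$,
$$\Ec^\P_{s,t}[V_t]\le y^{\P_n}_s+CN_s\big(V_t-y^{\P_n}_t\big),$$
and the last term tends to $0$ in $L^2(\P)$. The second claim follows from \eqref{eq.V}, as $\Pc(s^+,\P)\subset\Pc(s,\P)$.
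\end{proof}

\subsection{Main result}\label{sec.main}

Let $h_n:=2^{-n}T$, and call $\{jh_n:0\le j\le2^n\}$ the $n$-th grid. We write $t^n$ for its first point strictly after $t$, and $t_n$ for its last point strictly before $t$, with $T^n:=T$ and $0_n:=0$. Let $D$ be the set of all non-zero points of all the grids.

\begin{Theorem}\label{th.main}
Under Assumptions \ref{A1} and \ref{A2}, let $\xi\in\mathcal L^{2,\kappa}_H$ be a terminal condition.
\begin{itemize}
\item[\rm1)] The {\rm 2RBSDE} has exactly one solution $(Y,Z)\in\mathbb D^{2,\kappa}_H\times\mathbb H^{2,\kappa}_H$.
\item[\rm2)] Assume, besides {\rm ZFC}, either the Continuum Hypothesis, or its negation and Martin's axiom. Then it has exactly one solution $(Y,Z,K)\in\mathbb D^{2,\kappa}_H\times\mathbb H^{2,\kappa}_H\times\mathbb I^{2,\kappa}_H$.
\end{itemize}
\end{Theorem}

As in \cite{mpz}, the axioms in 2) serve only to provide Mokobodzki's medial limit, see \cite[Theorems 3 and 4]{meyer} and \cite[538S]{frem}. This is a map $\operatorname{lim\,med}$ on real sequences with the following property. If $(\zeta_m)$ are random variables on a measurable space, then $\operatorname{lim\,med}_m\zeta_m$ is universally measurable, and it is a.s.\ equal to $\zeta$ under any probability for which $\zeta_m\to\zeta$ in probability.

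\begin{proof}
Uniqueness is Theorem \ref{th.uniq}. In the pathwise definitions below, upper limits are componentwise, and an infinite or undefined expression is replaced by $0$.

\vspace{0.5em}
(i) \emph{The process $Y$.} Define
$$Y_t:=\limsup_{n\to\infty}V_{t^n},\qquad t\in[0,T].$$
For each $u$, the restriction of $Y$ to $[0,u)\times\Omega$ is $\mathcal B([0,u))\otimes\Fc_u$-measurable, and $Y_u$ is $\Fc_u^+$-measurable. So $Y$ is $\F^+$-progressive. Also $Y_T=\xi$.

Fix $\P\in\Pc$. By \eqref{eq.V} and Corollary \ref{cor.dpp}, Proposition \ref{prop.dec} applies to $(V_t)_{t\in D}$. Hence $Y$ is $\P$-a.s.\ c\`adl\`ag, and is the first component of a supersolution $(Y,\bar z^\P,K^\P)$. Since $\sup_t|Y_t|\le CR^\P(\Theta)$ and $\Theta\le R^\P(\Theta)$, estimate \eqref{eq.energy} yields
\begin{equation}\label{eq.bound}
\E^\P\Big[\sup_{t\le T}|Y_t|^2+\int_0^T|\bar z^\P_t|^2dt+(K^\P_T)^2\Big]\le C\No{\Theta}_{\mathbb L}^2.
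\end{equation}
Moreover $V_r\ge y^\P_r$ for $r\in D$, so by right-continuity $Y\ge y^\P\ge S$, $\P$-a.s.

\vspace{0.5em}
(ii) \emph{The representation.} Formula \eqref{eq.rep} is trivial for $t=T$, so let $t<T$. For $\P'\in\Pc(t^+,\P)$, the event $\{Y_t\ge y_t^{\P'}\}$ lies in $\Fc^+_t$ and has full measure under $\P'$, hence under $\P$. Conversely, by \eqref{eq.conv} and \eqref{eq.dpp},
$$Y_t=\lim_{n\to\infty}\Ec^\P_{t,t^n}[V_{t^n}]\le\esup_{\P'\in\Pc(t^+,\P)}y^{\P'}_t,$$
the limit being in $L^2(\P)$. This proves \eqref{eq.rep}.

\vspace{0.5em}
(iii) \emph{The process $Z$.} Define the $\F^+$-progressive processes
\begin{equation}\label{eq.Q}
Q^n_t:=\sum_{j<2^n}\big(Y_{t\wedge(j+1)h_n}-Y_{t\wedge jh_n}\big)\big(B_{t\wedge(j+1)h_n}-B_{t\wedge jh_n}\big),
\end{equation}
$$Q_t:=\limsup_{n\to\infty}Q^n_t,\qquad Z_t:=\widehat a_t^{-1}\limsup_{m\to\infty}m\big(Q_t-Q_{(t-1/m)^+}\big).$$
Under each $\P$, Lemma \ref{lem.cov} gives $Q=[Y,B]=\int_0^\cdot\widehat a_s^{1/2}\bar z^\P_sds$. By Lebesgue's differentiation theorem, $\widehat a^{1/2}Z=\bar z^\P$, $dt\times d\P$-a.e. Thus $K^\P$ is the process \eqref{eq.K}, and $(Y,Z)\in\mathbb D^{2,\kappa}_H\times\mathbb H^{2,\kappa}_H$ by \eqref{eq.bound}. Theorem \ref{th.uniq} now gives \eqref{eq.min}, and 1) is proved.

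\vspace{0.5em}
(iv) \emph{The process $K$.} Following \cite{nutz}, put
$$Z^m_t:=m\int_{(t-1/m)^+}^tZ_s\mathbf 1_{\{|Z_s|\le m\}}ds,\qquad I^m_t:=Z^m_t\cdot B_t-\int_0^tB_s\cdot dZ^m_s.$$
The paths of $Z^m$ are Lipschitz, so $I^m$ is defined pathwise, and it equals $\int_0^\cdot Z^m_sdB_s$ under each $\P$. As $\widehat a$ and $\widehat a^{-1}$ are bounded under $\P$, we have $Z^m\to Z$ in $L^2(dt\times d\P)$ and $I^m_t\to\int_0^tZ_sdB_s$ in $L^2(\P)$. Therefore $I_r:=\operatorname{lim\,med}_mI^m_r$ equals $\int_0^rZ_sdB_s$ at all grid points $r$, $\P$-a.s. The process
$$K_t:=Y_0-Y_t-\int_0^t\widehat F_s(Y_s,Z_s)ds+\limsup_{n\to\infty}I_{t_n}$$
is progressive for the universal completion of $\F^+$. By continuity of the stochastic integral, it is $\P$-indistinguishable from $K^\P$ for every $\P$. It belongs to $\mathbb I^{2,\kappa}_H$ by \eqref{eq.bound}.
\end{proof}

\begin{Remark}\label{rem.filtration}
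The definition of $\mathbb I^{2,\kappa}_H$ in \cite{mpz} mentions $\F^+$ without completion. However, $K$ is obtained there from \cite[Theorem 2.2]{nutz}, which produces a process adapted to $\bigcap_{\P\in\Pc}(\Fc^+_t\vee\mathcal N^\P)$, where $\mathcal N^\P$ denotes the $\P$-null sets. We read part 2) in this sense, and we have proved it for the universal completion, which is contained in that filtration. We do not claim that $K$ can be chosen adapted to $\F^+$ itself. No completion is needed for $Y$ and $Z$.
\end{Remark}

\appendix
\section{Appendix}

\subsection{Regularization and Doob--Meyer decomposition}

We work in the setting of Section \ref{sec.standard} with a fixed driver $f$, and with the grids of Section \ref{sec.main}. The proof uses only Theorem \ref{th.classical}, Lemma \ref{lem.lin}, \eqref{eq.M}, \eqref{eq.tau}, and Doob's regularity theorem for ordinary supermartingales.

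\begin{Proposition}\label{prop.dec}
Let $(V_t)_{t\in D}$ be adapted, with $\sup_{t\in D}|V_t|\in L^2$ and $\Ec_{s,t}[V_t]\le V_s$ for all $s<t$ in $D$. Then, almost surely, $Y_t:=\lim_nV_{t^n}$ exists for all $t\in[0,T]$ and is c\`adl\`ag. The process $Y$ is the first component of a supersolution, and for every $t$
\begin{equation}\label{eq.conv}
\Ec_{t,t^n}[V_{t^n}]\longrightarrow Y_t\quad\text{in }L^2.
\end{equation}
\end{Proposition}

\begin{proof}
(i) \emph{Right limits.} Let $\bar y_t:=\Ec_{t,T}[V_T]$, a continuous process, and let $U_t:=V_t-\bar y_t\ge0$ for $t\in D$. For $s<t$ in $D$, apply \eqref{eq.lin} to the solutions $\Ec_{\cdot,t}[V_t]$ and $\bar y$ on $[s,t]$:
$$U_s\ge\Ec_{s,t}[V_t]-\bar y_s=\E_s[M^s_tU_t].$$
By the Cauchy--Schwarz inequality and \eqref{eq.M}, with $c:=(L+L^2)/2$,
$$\E_s\big[\sqrt{U_t}\,\big]\le\E_s[M^s_tU_t]^{1/2}\;\E_s\big[(M^s_t)^{-1}\big]^{1/2}\le e^{c(t-s)}\sqrt{U_s}.$$
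The weight, which depends on the pair $(s,t)$, has disappeared, and $(e^{-ct}\sqrt{U_t})_{t\in D}$ is an ordinary supermartingale dominated by an integrable variable. By Doob's theorem, almost every path has finite left and right limits along $D$ at every point. The same is then true of $V=\bar y+U$. So $Y$ is well defined, adapted and c\`adl\`ag, and $\sup_t|Y_t|\in L^2$.

\vspace{0.5em}
(ii) \emph{Approximation by supersolutions.} Let $Y^n_t:=\Ec_{t,t^n}[V_{t^n}]$. This process solves the BSDE between consecutive points of the $n$-th grid. At a grid point $r\in(0,T)$ it jumps by $\Ec_{r,r^n}[V_{r^n}]-V_r\le0$, and it is continuous at $T$. Hence $Y^n$ is a supersolution. We claim that
\begin{equation}\label{eq.convtau}
Y^n_\tau\longrightarrow Y_\tau\quad\text{in }L^2,\text{ for every stopping time }\tau\le T.
\end{equation}
On $[\tau,\tau^n]$, the process equal to $Y^n$ before $\tau^n$ and to $V_{\tau^n}$ at $\tau^n$ is a solution for $f$. On the same interval, the constant process $Y_\tau$ is a solution for the driver $f_s-f_s(Y_\tau,0)\mathbf 1_{\{s\ge\tau\}}$. Using \eqref{eq.one} in both directions, we find
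$$|Y^n_\tau-Y_\tau|\le CN_\tau\Big(|V_{\tau^n}-Y_\tau|+\int_\tau^{\tau^n}|f_s(Y_\tau,0)|ds\Big).$$
The argument of $N_\tau$ tends to $0$ a.s.\ and is dominated in $L^2$. This proves \eqref{eq.convtau}, and \eqref{eq.conv} is a special case.

\vspace{0.5em}
(iii) \emph{Decomposition.} Let $(y,z,k)$ be the reflected solution with obstacle $Y$ and terminal value $Y_T$, so that $y\ge Y$. Fix $t$ and $\eps>0$, and take $\tau$ as in \eqref{eq.tau}. Then $k_\tau=k_t$ and $y_\tau\le Y_\tau+\eps$, also on $\{\tau=T\}$. Inequality \eqref{eq.one}, applied to $y$ and $Y^n$ on $[t,\tau]$, gives
$$y_t-Y^n_t\le CN_t\big(\eps+|Y_\tau-Y^n_\tau|\big).$$
Let $n\to\infty$, using \eqref{eq.convtau} at $t$ and at $\tau$, and then let $\eps\downarrow0$. We obtain $y_t\le Y_t$. Both processes are c\`adl\`ag, so $Y=y$, and $(Y,z,k)$ is a supersolution.
\end{proof}

\subsection{A technical lemma}

One could use Karandikar's construction \cite{kar} in place of the next lemma. Because $\widehat a$ is bounded under each measure, deterministic grids are enough.

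\begin{Lemma}\label{lem.cov}
Let $\P\in\Pc$ and let $(Y,z,k)$ be a supersolution under $\P$. Then the sums $Q^n$ in \eqref{eq.Q} converge to $[Y,B]$ uniformly on $[0,T]$, $\P$-a.s.
\end{Lemma}

\begin{proof}
Integration by parts on each grid interval gives
$$Q^n_t-[Y,B]_t=\int_0^t(Y_{s^-}-Y_{s_n})dB_s+\int_0^t(B_s-B_{s_n})dY_s.$$
Write $Y=Y_0+\int_0^\cdot z_sdW^\P_s+A$, where the total variation ${\rm Var}(A)$ is in $L^2$. Below, $c$ denotes constants which do not depend on $n$. Summing over the grid intervals,
$$\E^\P\int_0^T|Y_{s^-}-Y_{s_n}|^2ds\le2h_n\,\E^\P\Big[\int_0^T|z_s|^2ds+{\rm Var}(A)^2\Big]\le ch_n,\qquad\E^\P\Big[\sup_s|B_s-B_{s_n}|^4\Big]\le c\,2^nh_n^2\le ch_n.$$
By the BDG and Cauchy--Schwarz inequalities, the suprema of the two integrals have expectations at most $ch_n^{1/2}$ and $ch_n^{1/4}$. These bounds are summable in $n$.
\end{proof}

\end{document}
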